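\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tF}{\widetilde F}
\begin{document}

\centerline{\Large\bf Exact barriers in inequivalent ensembles}
\medskip
\centerline{\Large\bf from the linear series}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 1cm
\centerline{\large\bf Abstract}
\bigskip

Poincar\'e's linear series gives the number of unstable modes of each equilibrium, and Parentani showed that it does so throughout the hierarchy of Legendre transformed ensembles. We prove that it also determines stability against finite fluctuations. Consider a confining potential, in any finite number of variables, whose complete series is a curve without self-intersection. The exact barrier of every metastable state, in isolation or in contact with any reservoir, then follows from the winding of the secants of this curve and from the areas it encloses. We also determine which curves occur, and generically the least number of variables they require. With self-intersections, or with several conserved quantities, the series still fixes all barriers under an explicit condition on its crossings.

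\section*{1. Introduction}

In systems with long range forces, the stability of an equilibrium depends on the ensemble. The usual tool for deciding it is Poincar\'e's linear series$^{[1,2]}$. One plots a conserved quantity $s$ and its conjugate $t$ along the equilibria, and the turning points of the curve count the unstable modes. Parentani$^{[3]}$ proved that the ensembles form a hierarchy headed by the isolated one. Releasing a constraint adds at most one unstable mode, this mode appears first, and the count in the isolated ensemble gives the count in all the others.

Later work characterized global$^{[4]}$ and local$^{[5]}$ equivalence by concavity properties of the entropy, and classified the generic singularities$^{[6]}$. These results concern either the neighborhood of an equilibrium or the global maximum. The lifetime of a metastable state depends on a third quantity, the barrier which separates it from a better state. Near a turning point this is the entropy difference between two adjacent branches$^{[7,8]}$. For black holes one also constructs off-shell landscapes$^{[9]}$. When many equilibria coexist, one has to know which saddles separate which states, and this seems to require the potential far from equilibrium.

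We show that the series is enough. Under hypotheses stated in Section 2, we establish four points.

\begin{enumerate}
\item If the complete series does not cross itself in the $(s,t)$ plane, an explicit rule, eqs(5,6), gives the barrier of every metastable state in every ensemble. The count of modes uses the tangents of the curve, and the barriers use its secants.

\item Apart from its behavior at the two ends, the only restriction on such a curve is that the count of modes be nowhere negative. Generically the least number of variables which produces it equals the largest number of unstable modes.

\item For any number of conserved quantities, two potentials with the same series have the same barriers in all ensembles, provided that the crossings of the series are generic and satisfy the inequality (15). The condition on crossings cannot be omitted.

\item Under the hypotheses of point 1 the hierarchy extends to barriers, and it is strict: contact with a reservoir lowers every finite barrier.
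\end{enumerate}

The proofs borrow from two other fields. In symplectic topology the potential is called a generating family of the series (see ref.~10 for this dictionary). Point 3 is a counterpart, for confining potentials, of the uniqueness theorems of Viterbo and Th\'eret$^{[11]}$ and of Guillermou$^{[12]}$; ref.~13 gives a general classification. We prove it directly, but the use of the difference of two potentials and the special role of crossings of degree zero come from that subject$^{[14]}$. Related combinatorial methods compute the Floer complex of two curves$^{[15]}$ and the global minimax value$^{[16]}$.

For scalar reaction-diffusion equations, Fiedler and Rocha$^{[17]}$ read the connecting orbits from a shooting curve, and they realized every admissible order of its intersections with a line. Our pairing of saddles with stable states is modeled on their theory. What is new here is that it gives the barriers of an arbitrary potential, for which no maximum principle is available. The proof requires point 2, which realizes the whole curve, areas included.

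As an application we treat a series which winds into a spiral and unwinds again. There the adjacent branch can overestimate the barrier by an arbitrarily large factor.

\section*{Section 2}

We first state the rule. We then build, for a given curve, a special potential for which the rule can be checked. Finally we show that all potentials with that curve have the same barriers.

The isolated system is described by a smooth potential $F(x;s)$, with $x\in\R^n$ and $s\in\R$, whose maxima are the stable states.\footnote{One may think of $F$ as the entropy, $s$ as the energy and $t$ as the inverse temperature. Further variables in which $F$ is uniformly strictly concave may be eliminated by maximization. This changes neither the series nor the barriers.} Its equilibria solve $\partial_xF=0$, and $t=\partial_sF$. We assume the following.

\begin{itemize}
\item[(H1)] For $s$ in any bounded set, $F\to-\infty$ uniformly as $|x|\to\infty$, and the equilibria remain bounded.
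\item[(H2)] The matrix $(\partial_x^2F,\ \partial_s\partial_xF)$ has rank $n$ at every equilibrium.
\item[(H3)] For large $|s|$ there is only one equilibrium, and $\partial_x^2F$ is invertible there.
\item[(H4)] Distinct equilibria have distinct pairs $(s,t)$.
\end{itemize}

Hypothesis (H2) is the absence of bifurcations assumed in ref.~3. It makes the set of all equilibria a smooth curve on which $\dot s$ and $\dot t$ never vanish together, a dot denoting the derivative along the curve. By (H4) a closed component would enclose a nonzero area, whereas $\oint t\,ds=\oint dF=0$. The series is therefore a single curve $L(\tau)=(s(\tau),t(\tau))$, which we follow from $s=-\infty$ to $s=+\infty$.

In the $F$-ensemble $s=s_0$ is fixed. In a $G$-ensemble it fluctuates, and the potential is
\[
G(x,s)=F(x;s)-R(s). \tag{1}
\]
An infinite reservoir has $R=t_0s$, but any smooth $R$ is allowed. When discussing a $G$-ensemble we absorb $R$ into $F$, which replaces $t$ by $t-R'(s)$. The equilibria of an ensemble are then the intersections of $L$ with a line $\ell$. This is the line $s=s_0$, of polar angle $\alpha=\pi/2$, or the line $t=0$, of angle $\alpha=0$.

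Let $\Phi$ stand for $F$ or $G$, according to the ensemble. The barrier of a stable equilibrium $p$ is
\[
b(p)=\Phi(p)-\sup_\gamma\,\min_\gamma\Phi , \tag{2}
\]
where $\gamma$ runs over all paths of configurations of the ensemble which lead from $p$ to a point with $\Phi>\Phi(p)$. If there is no such point, $b(p)=\infty$.

Let $\theta(\tau)$ be the polar angle of the tangent to $L$, followed continuously from a value in $(-\pi/2,\pi/2)$ at the left end. The results of refs.~1--3 say that the number $\nu$ of positive eigenvalues of the Hessian of $\Phi$ is
\[
\nu=\lceil(\theta-\alpha)/\pi\rceil , \tag{3}
\]
where $\lceil\cdot\rceil$ rounds upward. In particular the $G$-ensemble loses stability first, because $\theta$ reaches $0$ before $\pi/2$.

We need eq(3) for $\alpha=\pi/2$ at all points, degenerate or not, so we recall the reason. By (H2), $\partial_x^2F$ is singular exactly where $\dot s=0$, and its kernel is then spanned by $\dot x$. Near such a point let $\mu$ be the small eigenvalue and $e$ its unit eigenvector. Differentiating $\partial_xF=0$ gives
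\[
\mu\,(e\cdot\dot x)=-(e\cdot\partial_s\partial_xF)\,\dot s . \tag{4}
\]
At the point itself $\dot t=(e\cdot\partial_s\partial_xF)(e\cdot\dot x)\neq0$. Hence $\mu$ has the sign of $-\dot s\dot t$, and the two sides of eq(3) jump together. Both vanish at the left end.

\bigskip\noindent{\it The secant rule}

For $\tau<\tau'$ let $\Theta(\tau,\tau')$ be the polar angle of $L(\tau')-L(\tau)$. By (H4) this vector never vanishes, so $\Theta$ has a unique continuous determination with $\Theta(\tau,\tau)=\theta(\tau)$.

Suppose that $\ell$ cuts $L$ transversally, in finitely many points. In a $G$-ensemble suppose also, for the moment, that $L$ starts above $\ell$ and ends below it. Call an intersection a {\it phase} if $\nu=0$ and a {\it pass} if $\nu=1$. For a pass $q$, let $q^-$ be the last intersection before $q$ along $L$, and $q^+$ the first one after it, such that
\[
\Theta(q^-,q)=\alpha,\qquad \Theta(q,q^+)=\alpha . \tag{5}
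\]
These are equalities of real numbers, not of angles modulo $2\pi$. Point 1 is the following statement.

{\it The intersections $q^-$ and $q^+$ exist and are phases. Let $\Gamma$ be the graph whose vertices are the phases and in which each pass $q$ is an edge joining $q^-$ to $q^+$. Then, for every phase $p$,
\[
b(p)=\Phi(p)-\max_{\omega}\,\min_{q\in\omega}\Phi(q), \tag{6}
\]
where $\omega$ runs over the walks in $\Gamma$ from $p$ to a phase with larger $\Phi$, and $q$ over the edges of $\omega$.}

All the differences which enter eq(6) are signed areas between $L$ and $\ell$, since
\[
\Phi(q)-\Phi(p)=\int_p^q t\,ds . \tag{7}
\]
The rule concerns the heights of the barriers. We do not claim that the gradient lines of $\Phi$ follow the edges of $\Gamma$.

\bigskip\noindent{\it A potential with a prescribed series}

Let $L$ be any smoothly embedded curve running from $s=-\infty$ to $s=+\infty$, with $\dot s>0$ at both ends. Suppose that, for some integer $m\geq1$,
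\[
-\pi/2<\theta<(m+\tfrac12)\pi . \tag{8}
\]
By eq(3), the lower bound says that the count of modes is nowhere negative. It holds for the series of every potential. We now show that {\it $L$ is the complete series of a potential $\tF(y;s)$, $y\in\R^m$, which satisfies (H1--H4).}

Adding a function of $s$ to a potential shears the plane vertically. This changes neither the barriers at fixed $s$ nor the position of $\theta$ and $\Theta$ relative to the odd multiples of $\pi/2$. We may therefore assume that both ends of $L$ lie on $t=0$. Then $\theta=0$ at both ends. Indeed, secants which start far to the left, or end far to the right, all point to the right, so $|\Theta|<\pi/2$ for them.

Extend $\theta$ from $L$ to a smooth function $\vartheta$ on the plane which obeys eq(8) and vanishes outside a disc of radius $r$ about the origin. For $i=0,\dots,m+1$ put
\[
\vartheta_i=\vartheta-\frac{i}{m+1}\Bigl(\vartheta+\frac\pi2\Bigr),\qquad
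Y_i=(\cos\vartheta_i,\sin\vartheta_i). \tag{9}
\]
Then $L$ is a trajectory of $Y_0$, the field $Y_{m+1}$ points straight down, and $0<\vartheta_i-\vartheta_{i+1}<\pi$. Outside the disc $\vartheta_i=-i\delta$ with $\delta=\pi/(2m+2)$, and $Y_i$ conserves the linear function $u_i^0=s\sin i\delta+t\cos i\delta$.

We use these fields as Smale did in ref.~18. Since $Y_i$ has no zero, the Poincar\'e--Bendixson theorem shows that every trajectory leaves the disc in both time directions. Let $u_i$ be constant on each trajectory and equal to $u_i^0$ on its incoming straight part. Then $u_i$ is smooth, $|u_i-u_i^0|\leq2r$, and
\[
du_i=\rho_i\,(\cos\vartheta_i\,dt-\sin\vartheta_i\,ds),\qquad\rho_i>0 . \tag{10}
\]
Moreover $L=\{u_0=0\}$ and $u_{m+1}=s$. Along $Y_i$ the function $u_{i+1}$ strictly increases and $u_{i-1}$ strictly decreases. Equivalently,
\[
dt\wedge ds=w_i\,du_i\wedge du_{i+1},\qquad
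w_i^{-1}=\rho_i\rho_{i+1}\sin(\vartheta_i-\vartheta_{i+1})>0 . \tag{11}
\]
The map $(u_i,u_{i+1})$ is a local diffeomorphism at bounded distance from an invertible linear map. It is thus proper, and so it is a global coordinate system.

For $1\leq i\leq m$ define $v_i=\int_0^{u_{i-1}}w_{i-1}\,du_{i-1}$, integrating at fixed $u_i$, and put $v_{m+1}=t$. Each pair satisfies $dv_i\wedge du_i=dt\wedge ds$. We can therefore define functions $h_i(u_i,u_{i+1})$ and a potential by
\[
dh_i=v_{i+1}\,du_{i+1}-v_i\,du_i,\qquad
\tF(y;s)=\sum_{i=1}^m h_i(y_i,y_{i+1}),\quad y_{m+1}=s. \tag{12}
\]
This is a chain with nearest neighbor couplings $\partial_1\partial_2h_i=w_i>0$, of the kind familiar from twist maps$^{[19]}$.

Let $z_i$ be the point of the plane where $(u_i,u_{i+1})=(y_i,y_{i+1})$. For $2\leq i\leq m$ we have
\[
\partial_{y_1}\tF=-v_1(z_1),\qquad
\partial_{y_i}\tF=v_i(z_{i-1})-v_i(z_i),\qquad
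\partial_s\tF=t(z_m). \tag{13}
\]
The function $v_1$ vanishes exactly on $L$. The points $z_{i-1}$ and $z_i$ lie on one level curve of $u_i$, along which $v_i$ is strictly monotonic. Equilibrium thus means that all the $z_i$ coincide with a point $z$ of $L$. In that case $y_i=u_i(z)$ and $(s,\partial_s\tF)=z$. The complete series is $L$.

The derivative of $\partial_y\tF$ with respect to $(y_2,\dots,y_{m+1})$ is triangular with diagonal entries $w_i$, which gives (H2). The Appendix shows that $\tF\to-\infty$ as required by (H1). The remaining hypotheses follow from the shape of $L$.

Generically $\theta$ crosses each odd multiple of $\pi/2$ that it reaches. If $L$ has turning points, eq(8) then holds with $m$ equal to the largest number of unstable modes of the $F$-ensemble. No potential with fewer variables has that many modes. (Without turning points no variable is needed.) This proves point 2.

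We next verify the rule for the chain at fixed $s$. For $\tau\leq\tau'$ let $X_i$ be the difference quotient of $u_i(L(\cdot))$ between $\tau$ and $\tau'$, understood as a derivative when $\tau=\tau'$. The monotonicity noted after eq(10) has three consequences. First, $X_1>0$. Second, if $X_i=0$ with $2\leq i\leq m$, then $X_{i-1}X_{i+1}<0$. Third, if $X_{m+1}=0$, the secant is vertical and $X_m$ has the sign of its $t$ component.

Let $Z$ count the changes of sign in $X_1,\dots,X_{m+1}$, zeros being omitted. It can jump only at a vertical secant. Near such a secant it is larger by one exactly where the $s$ and $t$ components have opposite signs. Since $Z=0$ at the left end,
\[
Z=\lceil\Theta/\pi-1/2\rceil . \tag{14}
\]
Take two distinct equilibria $p,q$ with the same $s$, and compare vectors component by component. By eq(14) and the three properties above, the following are equivalent: $y(p)\leq y(q)$; $y(p)<y(q)$; $p$ precedes $q$ and $\Theta(p,q)=\pi/2$.

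Consider the upward gradient flow of $\tF(\cdot\,;s_0)$. Each trajectory converges to an equilibrium. The off-diagonal second derivatives are nonnegative, so the flow preserves the order $\leq$ (Kamke's theorem$^{[20]}$). By the Perron--Frobenius theorem, the top eigenvector of the Hessian has positive components.

One of the two trajectories leaving a pass $q$ therefore starts above $q$, and below every equilibrium which lies above $q$. Both inequalities persist in weak form. Its limit is the least equilibrium above $q$. Since $y_1$ increases along $L$, this is the point $q^+$ of eq(5).

Suppose that the top eigenvalue at $q^+$ were positive, with eigenvector $e>0$. For small $\epsilon$, all components of $\partial_y\tF$ would be negative at $y(q^+)-\epsilon e$. The region $y\leq y(q^+)-\epsilon e$ would then be forward invariant. It contains a neighborhood of $q$, so the trajectory could not converge to $q^+$. Hence $q^+$ is a phase. In the same way the other trajectory ends at the phase $q^-$.

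Now lower the level $c$. By Morse theory$^{[21]}$, the set $\{\tF\geq c\}$ acquires a component at each phase. At each pass $q$ it acquires a bridge between the components of $q^-$ and $q^+$. Equilibria with $\nu\geq2$ do not change its components. This proves eq(6) for the chain.

\bigskip\noindent{\it Potentials with the same series}

For point 3 we allow $s,t\in\R^k$. An ensemble now confines $s$ to an affine subspace, possibly a point or all of $\R^k$, and has the potential $\Phi=F-R(s)$. We keep (H1) and (H2), assume that the manifold of equilibria is connected, and weaken the other two hypotheses.

\begin{itemize}
\item[(H3$'$)] For large $|s|$, two distinct equilibria $p,q$ with the same $s$ never have $t(p)-t(q)$ equal to a multiple of $s$.
\item[(H4$'$)] If distinct equilibria $p,q$ have the same $(s,t)$, then $\partial_x^2F$ is invertible at both and their values differ, say $F(p)>F(q)$. Writing $F_p(s)$ and $F_q(s)$ for the values along the two branches, the matrix $K=\partial_s^2(F_p-F_q)$ is invertible, and
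\[
\nu(q)-\nu(p)\neq n_+(K). \tag{15}
\]
\end{itemize}
Here $n_+$ counts positive eigenvalues and $\nu$ refers to the isolated system. For $k=1$, eq(15) excludes two types of crossing: equal counts at a maximum of the gap $F_p-F_q$, and $\nu(q)=\nu(p)+1$ at a minimum.

Let $F(x;s)$ and $\tF(y;s)$, $y\in\R^m$, now be any two potentials of this kind. Suppose that they have the same series, meaning that their equilibria are identified by a diffeomorphism which preserves $s$ and $t$. We prove that {\it in every ensemble, a stable equilibrium $p$ at which $\partial_x^2F$ is invertible has the same barrier for both potentials.}

Both satisfy $dF=t\cdot ds$ along the series, so after adding a constant their equilibrium values agree. Put
\[
D(x,y,s)=F(x;s)-\tF(y;s). \tag{16}
\]
Let $S_p$ be the small sphere $x=x(p)$, $s=s(p)$, $|y-y(p)|=\epsilon$. The Appendix shows that $S_p$ lies in $\{D>0\}$ and {\it does not bound an $m$-dimensional chain there}. Chains, in this topological sense, are taken modulo 2.

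Suppose that $b(p)<\tilde b(p)$. There are then a smooth path $\gamma(\lambda)=(x(\lambda),s(\lambda))$, $0\leq\lambda\leq1$, from $p$ to a point with $\Phi>\Phi(p)$, and a level $c$ with $\Phi(p)-\tilde b(p)<c<\min_\gamma\Phi$. Put $g(\lambda,y)=\widetilde\Phi(y,s(\lambda))$. By Sard's theorem we may take $c$ to be a regular value of $\widetilde\Phi$, $g$, $g(0,\cdot)$ and $g(1,\cdot)$.

Let $\Omega$ be the component of $\{\widetilde\Phi\geq c\}$ which contains $p$. By the definition of $\tilde b$, we have $\widetilde\Phi\leq\Phi(p)$ on $\Omega$. The set $W$ of pairs $(\lambda,y)$ with $(y,s(\lambda))\in\Omega$ is a compact $(m+1)$-manifold with corners. Map it to $(x(\lambda),y,s(\lambda))$. The reservoir term cancels, and
\[
D=\Phi(\gamma(\lambda))-g(\lambda,y). \tag{17}
\]
On the boundary of $W$, this is positive where $g=c$, positive where $\lambda=1$, and nonnegative where $\lambda=0$.

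Remove from the boundary the ball $\lambda=0$, $|y-y(p)|<\epsilon$. What remains is an $m$-dimensional chain in $\{D\geq0\}$ bounded by $S_p$. A critical point of $D$ on it with $D=0$ would be a second equilibrium with the same $s$, $t$ and $F$ as $p$, which (H4$'$) forbids. A short upward gradient flow of $D$ therefore moves the chain into $\{D>0\}$, while $S_p$ stays in that set. This is a contradiction. Exchanging the two potentials gives $b(p)=\tilde b(p)$.

Together with the example in the Appendix, this proves point 3. Applied to $F$ and the potential (12), it proves the secant rule in the $F$-ensemble.

\bigskip\noindent{\it The other ensembles}

We return to $k=1$ and (H1--H4), with $R$ absorbed into $F$. Choose $a$ so large that (H3) applies, and $L$ does not meet $\ell$, for $|s|\geq a$. There the superlevel sets of $F(\cdot\,;s)$ are path connected, and $\max_xF$ decreases outward. An excursion of a path beyond $s=\pm a$ can thus be replaced by a path within that slice, without lowering the minimum. A path which ends beyond it can be ended at the maximum of the slice. The barriers therefore depend only on $F$ for $|s|\leq a$.

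Add to $F$ a function of $s$, vanishing for $|s|\leq a$, such that $t$ keeps its sign on each end and equals $-s$ far away. Then $F(x;s)-ts$, regarded as a potential in the variables $(x,s)$ with control parameter $t$, satisfies (H1--H4). Its series is $(t,-s)$, followed in the reverse direction, so its tangent and secant angles are $\theta+\pi/2$ and $\Theta+\pi/2$. The rule already proved, applied at $t=0$, gives eqs(3,5,6) with $\alpha=0$.

If an end of $L$ lies on the wrong side of $\ell$, then $\max_xF$ increases outward and the system can run away. Take $a$ so large that this maximum exceeds $\Phi(p)$ at $|s|=a$ if it ever does on that end. By lowering $F$ with a function of $s$, bend the end once across $\ell$ beyond $|s|=a$. The same replacement of paths shows that $b(p)$ is unchanged. The rule then applies, with one added phase standing for the run-away. This completes point 1.

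For point 4, let $p$ be a phase of a $G$-ensemble whose barrier $b_F(p)$ at fixed $s=s(p)$ is finite. Put $c=G(p)-b_F(p)$, so that $c<G(p)$. By (H4), $p$ is the only critical point of $G$ in the slice $s=s(p)$. A short upward gradient flow of $G$, in both $x$ and $s$, thus carries the compact set $\{s=s(p),\,G\geq c\}$ into $\{G>c\}$. For some $\eta>0$ it carries $\{s=s(p),\,G\geq c-\eta\}$ into $\{G\geq c+\eta\}$. It fixes $p$ and never lowers $G$. Applying it to a nearly optimal path of the $F$-ensemble, we obtain
\[
b_G(p)<b_F(p). \tag{18}
\]

\bigskip\noindent{\it Application to spiral series}

If there are exactly two phases, every pass joins them in $\Gamma$. The barrier is then set by the pass with the largest $\Phi$, wherever it lies on the series.

Consider a series which winds into a spiral and unwinds again, a shape met for self-gravitating fermions$^{[22]}$.\footnote{We use only the shape. We have not verified (H1--H4) for that model, which has infinitely many variables.} Let the line $s=s_0$ cut it in five points, numbered along $L$, and let their order by increasing $t$ be $1,4,3,2,5$. The counts $\nu$ along $L$ are $0,1,2,1,0$. Let $A_j$ be the area between the line and the arc from $j$ to $j+1$. By eq(7), $F_1-F_2=A_1$ and $F_1-F_4=A_1+A_2-A_3$. When phase 1 is the metastable one,
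\[
b(1)=A_1-\max(0,\,A_3-A_2). \tag{19}
\]
The adjacent branch gives $A_1$, which is correct exactly when $A_3\leq A_2$. The nesting of the arcs requires only $A_3<A_1$ and $A_2<A_4$, and by point 2 all such areas occur. Hence $b(1)/A_1$ can be arbitrarily small.

With more phases the secants are needed. Take nine intersections whose order by increasing $t$ is $1,6,7,8,5,2,3,4,9$. The phases are $1,3,7,9$. By eq(5), the passes $2,4,6,8$ join respectively $(1,3)$, $(3,9)$, $(1,7)$ and $(7,9)$. The graph is a square, in which the consecutive phases 3 and 7 are not neighbors. If 9 is the only phase better than 1, then
\[
b(1)=F_1-\max\{\min(F_2,F_4),\ \min(F_6,F_8)\}. \tag{20}
\]

\section*{Appendix A}

Three matters remain: the behavior of the potential (12) at infinity, the property of the sphere $S_p$, and the need for a condition on crossings.

\medskip
For the first, carry out the construction with the linear functions $u_i^0$ in place of $u_i$. Then $v_i^0=u_{i-1}^0/\sin\delta$ for $i\leq m$. Since $u_{i-1}^0+u_{i+1}^0=2u_i^0\cos\delta$, we obtain a quadratic potential $\tF^0$ with
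\[
\sin\delta\;\partial_{y_i}\tF^0=y_{i-1}-2y_i\cos\delta+y_{i+1},\qquad y_0=0. \tag{A.1}
\]
The largest eigenvalue of its Hessian in $y$ is $2(\cos2\delta-\cos\delta)/\sin\delta$, which is negative. It is therefore enough to prove
\[
\tF-\tF^0=O(1+|y|+|s|). \tag{A.2}
\]

Each $\rho_j$ is bounded above and away from zero, because it is constant along the straight parts of the trajectories. Hence the $w_j$ are bounded, and $v_j=O(1+|z|)$ at the point $z$ of the plane. For $1\leq j\leq m$, compare the integrals of $v_j\,du_j$ and $v_j^0\,du_j^0$ along the segment from $0$ to $z$. For $j=m+1$ they are equal.

On the part of the segment inside the strip $|u_j^0|\leq r$, the total variations of $u_j$ and $u_j^0$ are bounded, since $du_j=\rho_j\,du_j^0$ outside the disc. Both integrals over this part are $O(1+|z|)$.

Outside the strip $u_j=u_j^0$, and $v_j-v_j^0$ is constant on each level line of $u_j$. Evaluating it where $u_{j-1}=0$ bounds it by $2r/\sin\delta$. The integrals over this part thus differ by $O(1+|z|)$.

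It follows that $h_i-h_i^0=O(1+|z|)$ as functions on the plane. The points at which $(u_i,u_{i+1})$ and $(u_i^0,u_{i+1}^0)$ take given values are a bounded distance apart, and $h_i^0$ is quadratic. This proves eq(A.2).

\medskip
For the second matter we need a reference equilibrium. The function $\max_y\tF(y;s)$ is locally Lipschitz, hence differentiable almost everywhere. Where it is differentiable, all maximizers have the same $t$, so by (H4$'$) there is only one. By Sard's theorem we can choose such a value $s_*$ at which all equilibria are nondegenerate. Call the maximizer $p_*$, with coordinates $x_*$ and $y_*$ in the two systems. Since the equilibrium values agree, it is the global maximum in both.

The critical points of $D$ are the pairs of equilibria, one of each potential, with equal $(s,t)$. They consist of the diagonal copy $\Delta$ of the series, where $D=0$, and of the crossings. The kernel of the Hessian consists of the pairs of tangent vectors to the two series with equal variations of $s$ and $t$. By (H2), these variations determine a tangent vector. Along $\Delta$ the kernel thus has constant dimension $k$, and the number of positive eigenvalues is constant.

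At a critical point formed by nondegenerate equilibria $p$ of $F$ and $q$ of $\tF$, eliminating $x$ and $y$ from the Hessian gives
\[
n_+(\partial^2D)=\nu(p)+m-\tilde\nu(q)+n_+(K), \tag{A.3}
\]
with $K=0$ on $\Delta$. At $p_*$ this equals $m$. It is therefore $m$ on all of $\Delta$, and $\tilde\nu=\nu$. In particular $S_p\subset\{D>0\}$ when $p$ is a nondegenerate maximum at fixed $s$. By eq(15), no critical point with $D>0$ has exactly $m$ positive eigenvalues.

At each point of $\Delta$, the $m$-planes on which the Hessian is positive definite form a connected set. Transport such a plane along a path in $\Delta$, starting with the $y$ directions at $p$ and ending with the $y$ directions at $p_*$. Small spheres in these planes deform $S_p$ into $S_{p_*}$ within $\{D>0\}$. It remains to show that $S_{p_*}$ does not bound.

Suppose that it bounds a chain in $\{D>0\}$. Restrict $s$ to a large closed ball about the origin which contains the projection of that chain, and on whose boundary (H3$'$) holds. By (H1) there is a regular value $C>0$ of $D$ which exceeds all its values on $y=y_*$. Since $y_*$ is the unique maximizer at $s_*$, we may inflate $S_{p_*}$ within $\{D>0\}$, at fixed $x_*$ and $s_*$, to a sphere $S$ lying in $\{D\geq C\}$. Then $S$ bounds in $\{D\geq c_0\}$ for some regular value $c_0\in(0,C)$.

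By Morse theory$^{[21]}$, the set $\{D\geq c_0\}$ is obtained, up to homotopy, from $\{D\geq C\}$ by attaching a cell of dimension $n_+(\partial^2D)$ for each critical point between the two levels. Because these sets have a boundary and are not compact, we exhibit the flow which that argument requires. The set where $\partial_xF=\partial_y\tF=0$ is compact. Near it we use a gradient-like field for $D$ which is tangent to the boundary of the ball. Such a field exists on $\{D\geq c_0\}$ because, by (H3$'$), the restriction of $D$ to the boundary has no positive critical value. Farther away we patch it to the field with $(x,y,s)$ components
\[
\frac{(\partial_xF,\ -\partial_y\tF,\ 0)}{|\partial_xF|^2+|\partial_y\tF|^2}. \tag{A.4}
\]
Along this field $D$ grows at unit rate, while $F$ and $\tF$ change at rates at most one. By (H1), no trajectory escapes to infinity in finite time, and the usual proof applies.

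None of the attached cells has dimension $m$. The relative homology group $H_m$ of the two sets vanishes, so $S$ bounds already in $\{D\geq C\}$. But this set avoids $y=y_*$. Projecting on $y$, we find that a sphere centered at $y_*$ bounds in $\R^m\setminus\{y_*\}$, which is false. This proves the property of $S_p$.

\medskip
For the third matter, take a potential in one variable whose series has just two turning points. Arrange that for $|s|\leq1$ it has a phase $P$ in $x<-1$ and a better phase $Q$ in $x>1$. On the square $|x|,|s|\leq1$ let it be even in $x$, with the minimum $x=0$ as its only equilibrium.

Modify it in the interior of the square so that the line $x=0$ of equilibria becomes an S-shaped curve. At $s=0$ there are now, from left to right, a minimum $q_1$, a maximum $N$ and a minimum $q_2$. The size of $\partial_xF$ between its zeros is free, as long as its integral across the square vanishes. We can thus arrange that $F(P)<F(N)<F(Q)$, with $F(q_2)$ as far below $F(q_1)$ as we wish.

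Reflecting $x\to-x$ inside the square gives a second smooth potential with exactly the same connected series. At $s=0$ the barrier of $P$ is $F(P)-F(q_1)$ for the first potential and $F(P)-F(q_2)$ for the second. The series therefore does not determine it.

One sees directly that (H4$'$) fails. The difference $F(N)-F(P)$ is positive at $s=0$, and negative at both ends of the branch $N$, where $N$ merges with a minimum. It has a positive maximum in between. There two stable branches cross with $n_+(K)=0$, in violation of eq(15).

\section*{References}

\begin{enumerate}
\item J. Katz, Mon. Not. R. Astron. Soc. {\bf 183} (1978) 765; {\bf 189} (1979) 817.
\item J. H. Maddocks, Arch. Rational Mech. Anal. {\bf 99} (1987) 301.
\item R. Parentani, The inequivalence of thermodynamic ensembles, arXiv preprint (October 1994).
\item R. S. Ellis, K. Haven and B. Turkington, J. Stat. Phys. {\bf 101} (2000) 999.
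\item H. Touchette and R. S. Ellis, Nonequivalent ensembles and metastability, cond-mat/0501390.
\item F. Bouchet and J. Barr\'e, J. Stat. Phys. {\bf 118} (2005) 1073.
\item J. Katz and I. Okamoto, Mon. Not. R. Astron. Soc. {\bf 317} (2000) 163.
\item P. H. Chavanis, Astron. Astrophys. {\bf 432} (2005) 117.
\item S.-P. Wu, J.-Z. Liu, Y.-X. Liu and S.-W. Wei, Black hole free energy landscapes from constrained instantons, arXiv:2610.26094.
\item M. Entov, L. Polterovich and L. Ryzhik, Geometric aspects of a spin chain, arXiv:2311.14205.
\item C. Viterbo, Math. Ann. {\bf 292} (1992) 685; D. Th\'eret, Topology Appl. {\bf 96} (1999) 249.
\item S. Guillermou, Sheaves and symplectic geometry of cotangent bundles, Ast\'erisque {\bf 440} (2023).
\item S. Courte and V. Shende, A topological classification of generating functions, arXiv:2606.00687.
\item L. Traynor, Geom. Topol. {\bf 5} (2001) 719; D. Fuchs and D. Rutherford, J. Topol. {\bf 4} (2011) 190; W. Li, Estimating Reeb chords using microlocal sheaf theory, arXiv:2106.04079.
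\item V. de Silva, J. Robbin and D. Salamon, Combinatorial Floer homology, Mem. Amer. Math. Soc. {\bf 230} (2014).
\item G. Capitanio, Generic singularities of minimax solutions to Hamilton--Jacobi equations, math/0407067.
\item B. Fiedler and C. Rocha, J. Differential Equations {\bf 125} (1996) 239; {\bf 156} (1999) 282.
\item S. Smale, Proc. Amer. Math. Soc. {\bf 10} (1959) 621.
\item P. Le Calvez, Propri\'et\'es dynamiques des diff\'eomorphismes de l'anneau et du tore, Ast\'erisque {\bf 204} (1991).
\item H. L. Smith, Monotone Dynamical Systems. American Mathematical Society (1995).
\item J. Milnor, Morse Theory. Princeton University Press (1963).
\item P. H. Chavanis, Phys. Rev. {\bf E65} (2002) 056123.
\end{enumerate}

\end{document}
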